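\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\A{\mathfrak{A}}\def\R{\mathcal{R}}\def\C{\mathcal{C}}\def\B{\mathcal{B}}
\def\E{\mathcal{E}}\def\NN{\mathfrak{N}}\def\MM{\mathbf{M}}\def\JJ{\mathbf{J}}
\def\id{\mathrm{id}}\def\Ad{\mathrm{Ad}}\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}
\def\eps{\varepsilon}\def\wh{\widehat}

\title{Crosscap sectors and the absence of time-reversal anomalies\\ in two-dimensional quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

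\begin{document}
\maketitle

\begin{abstract}
\noindent Certain actions of time reversal on anyons, such as the toric code in which both $e$ and $m$ are Kramers doublets, are believed to be impossible in two dimensions. We prove this for pure states of planar quantum spin systems which satisfy approximate Haag duality and the split property, and whose two-cone index equals the global dimension of their anyons. If such a state is invariant under an on-site time reversal or under a reflection, then both anomaly indicators of Wang and Levin equal $1$. The proof glues localized endomorphisms along disjoint cones. Two successive canonical purifications yield a twist defect for the exchange of two layers, and gluing this defect to the symmetry yields an ordinary superselection sector, the crosscap. The holonomies of anyons around the crosscap compute their Kramers signs, and every anyon contained in the crosscap is a boson.
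\end{abstract}

\tableofcontents

\section{Introduction and summary}
Time reversal permutes the anyons of a two-dimensional topological phase, and an anyon $b$ which it fixes carries a Kramers sign $\chi_b=\pm1$. Some of these patterns respect all rules of fusion and braiding, yet are believed to occur only on the surface of a three-dimensional system \cite{VS,WS}. The standard example is $eTmT$, the toric code with $\chi_e=\chi_m=-1$. Another is the time-reversal invariant three-fermion theory \cite{BCFV}. Wang and Levin \cite{WL} proposed to detect such anomalies by the two indicators
\begin{equation}\label{eqn:eta}
\eta_1\,=\,\frac1D\sum_b d_b^2\,\theta_b~,\qquad \eta_2\,=\,\frac1D\sum_b d_b\,\theta_b\,\chi_b~.
\end{equation}
Here $d_b$ is the dimension of $b$, $\theta_b$ is its twist, $D^2=\sum_bd_b^2$, and $\chi_b=0$ if $b$ is not fixed. Their conjecture entails that $\eta_1=\eta_2=1$ for every strictly two-dimensional bosonic system. For a reflection one expects the same, with mirror eigenvalues in place of Kramers signs.

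At the level of topological field theory this is well understood. The indicators are the partition functions of the bulk theory on $\mathbb{CP}^2$ and $\mathbb{RP}^4$ \cite{BBCJW}, and they can be read off from crosscap states \cite{TY} or by folding along the mirror axis \cite{QJW}. These arguments take for granted that a lattice system is described by a field theory which can be put on non-orientable manifolds. The microscopic results known to us do not provide this step. They concern defects of unitary on-site symmetries \cite{KVW}, which have no analog for time reversal, or states without anyons \cite{Sop1,Sop2}. The indicator $\eta_2$ is the central difficulty. It is not determined by the anyon theory, and without its symmetry $eTmT$ is the ordinary toric code.

The main result of this paper, Theorem \ref{theo:main}, is that $\eta_1=\eta_2=1$ holds for every symmetric pure state satisfying the regularity Assumption \ref{assu}. The assumption makes no reference to the symmetry, and it is a property of the whole phase. In particular, no state in the phase of the toric code realizes $eTmT$ with an on-site time reversal. We do not derive the assumption from a spectral gap, and we do not treat fermionic systems.

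Benini, Carmona, Naaijkens and Schenkel \cite{BCNS} observed that localized superselection sectors form a locally constant prefactorization algebra. Sectors in disjoint cones can be glued piece by piece, this gluing agrees with the composition of endomorphisms, and the choice of cone is immaterial. Braidings and holonomies then arise from moving cones around. A similar gluing appears here for a different geometry, namely an interval of directions folded onto its mirror image, and for endomorphisms which exchange the two layers of the fold. For time reversal the mirror image is supplied by a modular conjugation. The crosscap is glued from three pieces: the identity near the open end of the fold, a twist defect in the middle, and the symmetry near the crease.

Several ideas are borrowed. The analysis of two-cone inclusions follows \cite{KLM,Naa13}. Twist defects for conformal nets were studied in \cite{LX,Mueger}, and the description of a vacuum sector as the standard form of a half circle is central to \cite{BDH}. Sopenko \cite{Sop2} used canonical purification and reflection positivity to fix the charge of twist defects in invertible states. The formulas which we prove for the crosscap are those predicted in \cite{TY,BBCJW}.

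We now outline the content of the paper. Section \ref{sec:prelim} fixes the setting and shows that a pair of cones can be cut in two at finite index. In Section \ref{sec:twist} we construct the twist defect and compute the holonomy of an anyon around it. Its statistics phase turns out to be a square root of $\eta_1$, which the symmetry forces to be real. In Section \ref{sec:crosscap} we construct the crosscap, determine its holonomies and its twist, and deduce the main theorem.

\section{\label{sec:prelim}Preliminaries}
\subsection{Cone algebras and sectors}
Consider a locally finite set of sites in $\mathbb R^2$ with a matrix algebra at each site, and let $\A$ be the quasi-local algebra. Each site has a direction in $\mathbb S^1$; a site at the origin is given the direction $0$. An \emph{arc} is a half-open interval of $\mathbb S^1$ which is neither empty nor the whole circle. We write $I\Subset I'$ if the closure of $I$ lies in the interior of $I'$, and we call arcs \emph{separated} if their closures are disjoint.

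Fix a pure state $\omega$ with GNS triple $(H,\pi_0,\Omega)$. For $I\subseteq\mathbb S^1$ let $\A(I)$ be the algebra of the sites with direction in $I$, and put $\R(I)=\pi_0(\A(I))''$. This is a factor because $\R(I)\vee\R(I^c)=B(H)$. An arc is \emph{dual} if $\R(I)'=\R(I^c)$. A \emph{sector} is a representation of $\A$ which is unitarily equivalent to $\pi_0$ on $\A(I^c)$, for every arc $I$.

\begin{assu}\label{assu}
\begin{itemize}
\item[(1)] For all arcs $I\Subset I'$, the factor $\R(I)$ is infinite and $\R(I^c)'\subseteq\R(I')$.
\item[(2)] For all arcs $I\Subset I'$, there is a type I factor between $\R(I)$ and $\R(I')$.
\item[(3)] There is a finite set $\Delta$ of inequivalent irreducible sectors with conjugates such that, for all separated dual arcs $N$ and $S$, the \emph{two-cone inclusion} $\R(N\cup S)\subseteq\R((N\cup S)^c)'$ has index $D^2=\sum_{b\in\Delta}d_b^2$.
\end{itemize}
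\end{assu}

\begin{rem}
The inclusion in (1) is approximate Haag duality \cite{Ogata}, in the form given in \cite{Liu}, and (2) is the approximate split property \cite{NO}. The sum $\sum d_b^2$ over inequivalent irreducible sectors never exceeds the index \cite{Naa13}. Thus (3) says that the index is finite and is accounted for by anyons. It implies that $\Delta$ contains all irreducible sectors with conjugates.
\end{rem}

\begin{lem}
There is a dense set $\mathbb D\subset\mathbb S^1$, symmetric about the horizontal axis and containing no direction of a site, such that all arcs with endpoints in $\mathbb D$ are dual.
\end{lem}
\begin{proof}
An increasing one-parameter family of von Neumann algebras on a separable Hilbert space is right continuous outside a countable set \cite[Lemma 2.4]{Liu}. By (1), all but countably many arcs with a given midpoint are therefore dual. An arc $I$ is dual if and only if each member of a dense sequence of normal functionals has the same norm on $\R(I)$ and on $\R(I^c)'$. These norms are monotone in the endpoints, hence Lebesgue measurable. By Fubini's theorem almost every arc is dual. An independent uniformly distributed sequence of directions, together with its mirror image, then has the required properties almost surely.
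\end{proof}

From now on all arcs have endpoints in $\mathbb D$. For arcs $K\subseteq I$ one has $\R(I)\cap\R(I\setminus K)'=\R(K)$, and the same holds in tensor products. We call this \emph{relative duality}.

We recall the structure of the category $\C$ of finite direct sums of sectors in $\Delta$, see \cite{Ogata,BBC,BCNS}. Each sector can be localized in any arc $K$. It then defines a normal endomorphism of $\R(I)$ for every arc $I\supseteq K$, acting trivially on $\R(I\setminus K)$. Its intertwiners are the same as those of this endomorphism. The tensor product is composition, and $\C$ is a unitary braided fusion category. We write $\Phi_b$ for the standard left inverse of $b$.

Choose a direction along an arc, so that its subarcs come before or after one another. If $u$ is a unitary such that $\Ad(u)b$ is localized after $a$, then the braiding is $\eps(a,b)=u^*a(u)$. The twist of an irreducible $b$ is $\theta_b=d_b\Phi_b(\eps(b,b))$. Hence
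\begin{equation}\label{eqn:kink}
\Phi_b(u^*)\,=\,\theta_b\,d_b^{-1}\,u^*\qquad\text{if $\Ad(u)b$ is localized after $b$.}
\end{equation}
Reversing the direction conjugates all twists, which does not affect our main theorem. Put $S_{ab}=D^{-1}\mathrm{tr}\big(\eps(a,b)\eps(b,a)\big)$. The balancing identity $DS_{ab}=\bar\theta_a\bar\theta_b\sum_cN_{ab}^cd_c\theta_c$ gives
\begin{equation}\label{eqn:gauss}
\sum_b d_b\,\theta_b\,S_{ab}\,=\,\eta_1\,d_a\,\bar\theta_a~.
\end{equation}

\subsection{Symmetries}
\begin{defi}\label{def:symm}
A \emph{time reversal} of $\omega$ is an antilinear automorphism $\tau$ of $\A$ with $\tau^2=\id$ and $\omega\circ\tau=\bar\omega$ which preserves the algebra of each site. A \emph{reflection} of $\omega$ is a linear automorphism $\tau$ with $\tau^2=\id$ and $\omega\circ\tau=\omega$ which maps the algebra of each site onto that of its mirror image in the horizontal axis.
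\end{defi}
In both cases $\tau$ is implemented by an (anti)unitary involution fixing $\Omega$, so it extends to $B(H)$. We define $\chi_b\in\{0,\pm1\}$ for $b\in\Delta$ as follows.

For a time reversal, suppose that $\tau b\tau=\Ad(y)b$ for a unitary $y$. Then $\chi_b=\tau(y)y$, which is the square of any antiunitary implementing $\tau$ in the representation $b$. For a reflection, localize $b$ in the upper half plane and suppose that there is an isometry $v\in\Hom(\id,b\circ\tau b\tau)$. It creates a mirror symmetric pair of anyons, and $\chi_b$ is defined by $\tau(v)=\chi_bv$. In all other cases $\chi_b=0$.

\subsection{Standard forms}
We denote by $L^2(M)$ the standard form of $M$ and by $J$ its modular conjugation. For a subalgebra $M_0\subseteq M$ we abbreviate $M_0^J=M_0\vee JM_0J$. The following facts from \cite{Haagerup,Kosaki,Longo,LR} are used throughout.
\begin{itemize}
\item[(F1)] A linear or antilinear isomorphism has a unique implementation preserving the positive cones, and this commutes with $J$. A faithful normal conditional expectation $M\to M_0$ induces a bimodular isometry $L^2(M_0)\to L^2(M)$ preserving the cones. For a projection $e\in M$ one has $L^2(eMe)=eJeJ\,L^2(M)$.
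\item[(F2)] An inclusion of infinite factors has index at most $\lambda$ if and only if there is a normal conditional expectation with $\E(z)\geq z/\lambda$ for $z\geq0$. The inclusion of the commutants has the same index, and the minimal expectation is unique.
\item[(F3)] Homomorphisms of finite index between infinite factors have conjugates and satisfy Frobenius reciprocity. The dimension $d$, the square root of the index, is additive and multiplicative. If $M_0\subseteq M$ has finite index, then every bounded right $M_0$-linear map $L^2(M_0)\to L^2(M)$ is multiplication by a unique element of $M$.
\end{itemize}
For an endomorphism $\beta$ of finite index of an infinite factor $M$, the \emph{standard implementation} \cite{Longo97} is the isometry $V_\beta$ of $L^2(M)$ which sends the positive vector $\xi_\varphi$ of a normal state $\varphi$ to $\xi_{\varphi\circ\Phi_\beta}$. It commutes with $J$ and satisfies $V_\beta z=\beta(z)V_\beta$, $V_\beta^*zV_\beta=\Phi_\beta(z)$ and $V_{\alpha\beta}=V_\alpha V_\beta$.

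\begin{lem}\label{lem:V}
If $t\in\Hom(\alpha,\beta)$ is an isometry, then $(tJtJ)^*V_\beta=(d_\alpha/d_\beta)^{1/2}\,V_\alpha$.
\end{lem}
\begin{proof}
The vector $t^*Jt^*J\xi_{\varphi\circ\Phi_\beta}$ lies in the positive cone. Since $tt^*$ lies in the centralizer of $\varphi\circ\Phi_\beta$, this vector induces the functional $z\mapsto\varphi\Phi_\beta(tzt^*)=(d_\alpha/d_\beta)\,\varphi\Phi_\alpha(z)$.
\end{proof}

\subsection{\label{subsec:cut}Cutting a pair of cones}
Let $\wh N$ and $\wh S$ be separated arcs. Their complement consists of two arcs $G_-$ and $G_+$, and we direct both $\wh N$ and $\wh S$ from $G_-$ to $G_+$. Divide them into consecutive arcs $N_0,\dots,N_3$ and $S_0,\dots,S_3$, and put $N=\wh N\setminus N_0$ and $S=\wh S\setminus S_0$. Let $P_{ij}\subseteq Q_{ij}$ be the two-cone inclusion of $N_i\cup\dots\cup N_j$ and $S_i\cup\dots\cup S_j$. It is irreducible because $\pi_0$ is, and $P_{ij}$ is a tensor product by the split property. We write $P\subseteq Q$ for $ij=13$ and $\wh P\subseteq\wh Q$ for $ij=03$.

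\begin{lem}\label{lem:cut}
\begin{itemize}
\item[(a)] There are a homomorphism $\gamma:\wh Q\to\wh P$ and isometries $v\in Q_{22}$ and $m\in P_{22}$ with
\[
vz=\gamma(z)v\quad(z\in\wh Q)~,\qquad mz=\gamma(z)m\quad(z\in\wh P)~,\qquad m^*\gamma(v)=D^{-1}~.
\]
It is the identity on $P_{01}\vee P_{33}$. For $i\leq2\leq j$ it restricts to a conjugate $Q_{ij}\to P_{ij}$ of the inclusion. The endomorphism $\delta=\gamma|_P$ is equivalent to $\bigoplus_{b\in\Delta}b\otimes\bar b$.
\item[(b)] There are a type I factor $\NN$ and factorizations $Q=Q_-\otimes Q_+$ and $\wh Q=\wh Q_-\otimes Q_+$ with
\[
P_{11}\subseteq Q_-\subseteq Q_{12}~,\quad P_{33}\subseteq Q_+\subseteq Q_{23}~,\quad \wh Q_-=Q_-\vee P_{00}~,\quad\R(G_-\cup N_0\cup S_0)'=Q_-\otimes\NN'~.
\]
There is a type I factor between $Q_-$ and $\wh Q_-$.
\item[(c)] A sector $b\in\Delta$ localized in $N_1$ acts on $Q$ and $\wh Q$ as $b_-\otimes\id$. Localized in $N_3$, it acts as $\id\otimes b_+$. Both actions commute with $\gamma$. The $b_-$ are irreducible and pairwise inequivalent, and so are the $b_+$. As an endomorphism of $Q$ or of $\wh Q$, $\gamma$ is equivalent to $\bigoplus_{b\in\Delta}b_-\otimes\bar b_+$.
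\end{itemize}
\end{lem}
\begin{proof}
(a) By relative duality the expectation $\E:\wh Q\to\wh P$ maps $Q_{ij}$ onto $P_{ij}$. Choose an isometry $v\in Q_{22}$ with $\E(vv^*)=D^{-2}$, see \cite{Longo}. Let $i\leq 2\leq j$ and let $e$ be the Jones projection of $P_{ij}\subseteq Q_{ij}$. Then $D^2v^*ev$ is a projection. The index is $D^2$, so the dual expectation sends this projection to $1$, and it equals $1$. Hence every $z\in Q_{ij}$ has a unique expression $z=pv$ with $p\in P_{ij}$, namely $p=D^2\E(zv^*)$.

Define $\gamma$ by $vz=\gamma(z)v$ and put $m=D\,\E(v)$. Uniqueness shows that $\gamma$ is a homomorphism fixing the elements of $\wh P$ which commute with $v$, and $Q_{ij}=P_{ij}v$ identifies it with the conjugate of the inclusion. We have $m^*v=D^{-1}$, so $m^*\gamma(v)v=m^*vv=D^{-1}v$ and $m^*\gamma(v)=D^{-1}$. If $b$ is localized in $N_2$ and $\bar b$ in $S_2$, then an isometry in $\Hom(\id,b\bar b)$ lies in $Q$. By Frobenius reciprocity $b\otimes\bar b$ is contained in $\delta$. These summands exhaust the dimension $D^2$ of $\delta$.

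(b) By the split property choose $\NN$ with $\R(G_-)\vee P_{01}\subseteq\NN\subseteq\R(G_-)\vee P_{02}$. Put
\[
\wh Q_-=\NN\cap\R(G_-)'~,\qquad Q_-=\NN\cap\R(G_-\cup N_0\cup S_0)'~,\qquad Q_+=\NN'\cap\R(G_+)'~.
\]
The factorizations and inclusions follow from duality, and $\wh Q_-=Q_-\vee P_{00}$ follows by taking commutants in $\NN$. If $\NN_0$ is a type I factor between $\R(G_-)$ and $\R(G_-\cup N_0\cup S_0)$, then $\NN\cap\NN_0'$ lies between $Q_-$ and $\wh Q_-$.

(c) A sector localized in $N_1$ is an endomorphism of the cone algebra $\R(G_-)'=\wh Q_-\otimes\NN'$, and it is trivial on $\NN'$. So it has the form $b_-\otimes\id$, with the same intertwiners as $b$. The same holds for $Q_-\otimes\NN'$, and for sectors in $N_3$ acting on $\R(G_+)'=\NN\otimes Q_+$. These endomorphisms preserve $\wh P$ and fix $v$, because $v$ lies in the algebra of an arc on which they are trivial. Hence they commute with $\gamma$. For $b$ in $N_1$ and $\bar b$ in $N_3$, an isometry in $\Hom(\id,b\bar b)$ lies in $P$ and intertwines the inclusion of $P$ with $(b_-\otimes\bar b_+)|_P$. Frobenius reciprocity and a count of dimensions conclude the proof.
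\end{proof}

Put $P_\pm=\gamma(Q_\pm)$, $\wh P_-=\gamma(\wh Q_-)$ and $P_\circ=\gamma(Q)=P_-\otimes P_+$. Then $P_{11}\subseteq P_-\subseteq P_{12}$ and $P_{33}\subseteq P_+\subseteq P_{23}$. The inclusion $P_\circ\subseteq P$ has index $D^2$ and is conjugate to $\delta:P\to P_\circ$. By (c), there is an isomorphism of $P_\circ$-bimodules
\begin{equation}\label{eqn:blocks}
L^2(P)\,\cong\,\bigoplus_{b\in\Delta}L^2(P_-)_{b}\otimes L^2(P_+)_{\bar b}~,
\end{equation}
where the subscripts denote the twist by $b_-$ and $\bar b_+$. The same holds for $\wh P$ and $\wh P_-$.

\begin{cor}\label{cor:cut}
\begin{itemize}
\item[(a)] $P_+'\cap P=P_-$.
\item[(b)] On $L^2(P)$ the algebra $P_+^J=\bigoplus_bB(L^2(P_+)_{\bar b})$ is the commutant of $P_-^J$. On $L^2(\wh P)$ it is the commutant of $\wh P_-^J$.
\item[(c)] For any arc $N=N_1\cup N_2\cup N_3$, each of the algebras $\R(N_1\cup N_2)^J$ and $\R(N_2\cup N_3)^J$ on $L^2(\R(N))$ contains the commutant of the other.
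\end{itemize}
\end{cor}
\begin{proof}
The bimodules in each tensor factor of \eqref{eqn:blocks} are irreducible and pairwise inequivalent. This gives (b). An element of $P_+'\cap P$ must preserve the summand $L^2(P_\circ)$, so it lies in $P_\circ$, which gives (a). Item (c) follows from (b) by restricting to the tensor factor of $N$.
\end{proof}

\section{\label{sec:twist}The twist defect}
\subsection{Construction}
Fix a directed arc $N$ and an extension $\wh N=N_0\cup N$ at its initial end. Put $M=\R(N)$ and $\MM=M\otimes M$. Let $\sigma$ be the flip of $\MM$, $F$ the flip of $L^2(\MM)=L^2(M)\otimes L^2(M)$, and $\JJ=J\otimes J$. For a subarc $K$ we write $\MM(K)=\R(K)\otimes\R(K)$.

The algebra $A=M^J$ on $L^2(\R(\wh N))$ is a factor, because it commutes with $\R(N_0)^J$ and together they generate all bounded operators. Relative duality gives
\begin{equation}\label{eqn:relA}
A\cap(JMJ)'\,=\,M~.
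\end{equation}
We now purify a second time and put $X_N=L^2(A)$. Let $J_2$ be its modular conjugation and $J_1$ the implementation of the antilinear automorphism $\Ad J$ of $A$. They commute, so $U=J_1J_2$ is a unitary involution. There are four commuting actions of $y\in M$ on $X_N$,
\[
\pi_1(y)=y~,\qquad\pi_2(y)=J_2yJ_2~,\qquad\pi_3(y)=UyU~,\qquad\pi_4(y)=J_1yJ_1~,
\]
of which $\pi_2$ and $\pi_4$ are antilinear. Together they act irreducibly. One may picture them as the sides of a square, on which $U$ is the rotation by $\pi$.

In the situation of Subsection \ref{subsec:cut} we have $X_N\otimes X_S=L^2(P^J)$, with $P^J$ formed on $L^2(\wh P)$. Let $\sigma_+$ be the automorphism of $P_\circ\otimes P_\circ$ which exchanges the two copies of $P_+$ and fixes those of $P_-$. On $Y=L^2(P_\circ)\otimes L^2(P_\circ)$ define actions of $P_\circ$ by
\[
\pi^Y_1(y)\pi^Y_3(z)=\sigma_+(y\otimes z)~,\qquad\pi_2^Y(y)\pi_4^Y(z)=JyJ\otimes JzJ~.
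\]

\begin{lem}\label{lem:t}
There is an isometry $t:Y\to X_N\otimes X_S$ with $Ut=tF$ and $\pi_i(y)t=t\pi_i^Y(y)$ for all $y\in P_\circ$ and all $i$.
\end{lem}
\begin{proof}
Let $e$ be the projection of $L^2(\wh P)$ onto the summand $L^2(\wh P_-)\otimes L^2(P_+)$. By Corollary \ref{cor:cut} (b) it is a central projection of $P_\circ^J$. Since there is a type I factor between $P_-$ and $\wh P_-$, we have
\begin{equation}\label{eqn:corner}
P_\circ^Je\,\cong\,P_-\otimes JP_-J\otimes B(L^2(P_+))~.
\end{equation}
By (F2) there is an expectation $P_\circ'\to P'$ with bound $D^{-2}$. It is bimodular over $JPJ$, so it maps $P_\circ'\cap JP_\circ'J$ into $P'\cap JP_\circ'J$. Composing it with its conjugate by $J$ gives an expectation $(P_\circ^J)'\to(P^J)'$ with bound $D^{-4}$. This sends $e$ to a positive scalar, because $P^J$ is a factor containing $e$. Hence $(P^J)'e\subseteq(P_\circ^J)'e$ has finite index, and so has $P_\circ^Je\subseteq eP^Je$.

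The minimal expectation of the last inclusion is invariant under $\Ad J$. By (F1) it induces a bimodular isometry $L^2(P_\circ^Je)\to L^2(P^J)$ which commutes with $J_1$ and $J_2$. It remains to identify its domain, using \eqref{eqn:corner}. The standard form of $P_-\otimes JP_-J$ is $L^2(P_-)^{\otimes2}$, with $\pi_1,\pi_2$ acting on one factor and $\pi_3,\pi_4$ on the other. The standard form of $B(L^2(P_+))$ is $L^2(P_+)^{\otimes2}$, with $\pi_2,\pi_3$ acting on one factor and $\pi_1,\pi_4$ on the other. In both cases $J_1J_2$ is the flip. Their tensor product is $Y$.
\end{proof}

For an arc $K\Subset N$ let $N_-$ and $N_+$ be the parts of $N$ before and after $K$.

\begin{defi}
A \emph{model of the twist defect localized in $K$} is a unitary identification $X_N=L^2(\MM)$ under which $U=F$,
\[
\pi_2(y)\pi_4(z)=JyJ\otimes JzJ\qquad\text{and}\qquad\pi_1(y)\pi_3(z)=\rho(y\otimes z)~,
\]
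where $\rho$ is a normal endomorphism of $\MM$ with $\rho=\id$ on $\MM(N_-)$ and $\rho=\sigma$ on $\MM(N_+)$.
\end{defi}
Such a $\rho$ is irreducible, commutes with $\sigma$ and preserves $\MM(K)$. Any two models differ by a $\sigma$-invariant unitary of $\MM$. The next result is the local constancy of the twist defect.

\begin{propo}\label{prop:model}
There is a model localized in every $K\Subset N$. For $N$ and $S$ as in Subsection \ref{subsec:cut}, the endomorphisms satisfy $d(\rho_N)\,d(\rho_S)\leq D^2$.
\end{propo}
\begin{proof}
Divide $K$ into arcs $K_1$ and $K_2$, and apply Subsection \ref{subsec:cut} with $N_2=K_1$. The operator $T=\pi_1(m^*)\pi_2(m^*)\pi_3(m^*)\pi_4(m^*)\,t$ satisfies
\[
\pi_i(y)\,T=T\,\pi_i^Y(\delta(y))\quad(y\in P)~,\qquad T\,\textstyle\prod_i\pi_i^Y(\gamma(v))=D^{-4}\,t\neq0~.
\]
As $X_N\otimes X_S$ is irreducible, it embeds into $Y$ with the actions $\pi_i^Y\circ\delta$. Since $\delta$ is conjugate to $P_\circ\subseteq P$, the latter is $L^2(P\otimes P)$ with the standard right action and with left action $\sigma_+\circ(\delta\otimes\delta)$. This left action has finite index. It is the identity on $P_{11}\otimes P_{11}$ and the flip on $P_{33}\otimes P_{33}$.

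Restrict to the algebras belonging to $N$. We find that $\pi_1\pi_3$ and $\pi_2\pi_4$ are normal actions of $\MM$ on $X_N$. We also find a normal representation on $X_N$ of the factor
\[
\MM(N_1)\vee\MM(N_3)\vee\JJ\MM\JJ\,\subseteq\,B(L^2(\MM))~,
\]
in which $\MM(N_1)$ acts by $\pi_1\pi_3$ and $\MM(N_3)$ by $\pi_1\pi_3\circ\sigma$. Its commutant contains a copy of $\MM(N_2)$, as does the commutant of the defining representation. Both commutants are thus infinite, and the two representations are unitarily equivalent. This yields a model, except for the condition $U=F$.

The unitary $z=UF$ commutes with the factor above. So $z\in\MM(K_1)$, and $z\sigma(z)=1$. The algebra $\R(K_2)$ contains a unital copy of $B(\ell^2)$, and both eigenspaces of the flip on $\ell^2\otimes\ell^2$ are infinite-dimensional. Hence there is a projection $p\in\MM(K_2)$ with $\sigma(p)=1-p$. The unitary $y=p+z(1-p)\in\MM(K)$ satisfies $z\sigma(y)=y$, that is $y^*Uy=F$. Conjugating by $y$ gives a model.

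For the bound, restrict $\pi_1$ to $P_\circ$. An operator commuting with $\pi_2(P)$, $\pi_3(P)$ and $\pi_4(P)$ lies in $P$ by \eqref{eqn:relA}, and $P_\circ'\cap P=\mathbb C$ by Corollary \ref{cor:cut} (a). So the restricted bimodule is irreducible, of dimension $D\,d(\rho_N)d(\rho_S)$. Omitting $\pi_1(m^*)$ from $T$ gives a non-zero intertwiner into it from $Y$ with three of the actions composed with $\delta$. That bimodule has dimension $D^3$.
\end{proof}

\subsection{Holonomy around the defect}
Fix a model $\rho$ localized in $K$. Let $b\in\Delta$ be localized in an arc $\Subset N_-$, and let $u\in M$ be a unitary such that $b'=\Ad(u)b$ is localized in an arc $\Subset N_+$. Comparing both sides on $\MM(N_-)$, $\MM(K)$ and $\MM(N_+)$ gives
\[
\rho\,(b\otimes\id)=(b\otimes\id)\,\rho~,\qquad\rho\,(b'\otimes\id)=(\id\otimes b')\,\rho~.
\]
Carrying $b$ around the defect therefore changes its layer, by means of the unitaries
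\[
s_b=(1\otimes u^*)\,\rho(u\otimes1)\in\Hom\big((b\otimes\id)\rho,(\id\otimes b)\rho\big)~,\qquad s_b'=\sigma(s_b)~.
\]
They do not depend on $u$, because $\rho=\sigma$ on $\MM(N_+)$. Since $b\otimes\id$ fixes $\rho(1\otimes u)$, \eqref{eqn:kink} yields
\begin{equation}\label{eqn:kinks}
(\Phi_b\otimes\id)(s_b')=\theta_bd_b^{-1}s_b'~,\qquad(\id\otimes\Phi_b)(s_b)=\theta_bd_b^{-1}s_b~.
\end{equation}

\begin{propo}\label{prop:holonomy}
The holonomy of two full turns is $s_b's_b=s_bs_b'=\bar\theta_b$.
\end{propo}
\begin{proof}
Transporting $b$ to $N_0$ shows that $b|_M$ is implemented by a unitary in $\R(\wh N)$. Hence $b$ extends to an endomorphism $\beta_1$ of $A$ which is trivial on $JMJ$. By \eqref{eqn:relA} it is irreducible, and it has dimension $d_b$ because the conjugate equations for $b$ persist in $A$. Let $\beta_4$ be its conjugate by $\Ad J$. We compute both sides of Lemma \ref{lem:V} for an intertwiner from $\id$ to $\beta_1\beta_4$.

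Consider the standard implementations on $L^2(M)$. By Corollary \ref{cor:cut} (c) we have $V_b\in\R(N_-)^J$ and $V_{b'}\in\R(N_+)^J$. Checking on generators, $\Ad J_2$ agrees with $\Ad\JJ$ on $\R(N_-)^J\otimes1$ and with $\Ad(F\JJ)$ on $1\otimes\R(N_+)^J$. Thus
\[
J_2(V_b\otimes1)J_2=V_b\otimes1~,\qquad J_2(1\otimes V_{b'})J_2=V_{b'}\otimes1~.
\]
The isometries $V_b\otimes1$ and $V_{\beta_1}$ have the same intertwining relations with all four actions $\pi_i$. The space of such operators is one-dimensional because $\beta_1$ is irreducible, and both isometries commute with $J_2$. So $V_{\beta_1}=\pm V_b\otimes1$. Then $V_{\beta_4}=UV_{\beta_1}U=\pm1\otimes V_b$ with the same sign, and $V_{\beta_1\beta_4}=V_b\otimes V_b$.

The isometry $1\otimes V_{b'}$ lies in $\pi_1(\R(N_+))\vee\pi_4(\R(N_+))\subseteq A$. Hence $g=\pi_1(u^*)\pi_4(u^*)(1\otimes V_{b'})$ is an isometry in $\Hom(\id,\beta_1\beta_4)$. Using $V_{b'}=uJuJV_b$ we obtain $g=s_b^*(1\otimes V_b)$ and $J_2gJ_2=s_b'^*(V_b\otimes1)$. Lemma \ref{lem:V} and \eqref{eqn:kinks} now give
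\[
d_b^{-1}=g^*(J_2gJ_2)^*(V_b\otimes V_b)=(\id\otimes\Phi_b)\big(s_b\,(\Phi_b\otimes\id)(s_b')\big)=\theta_bd_b^{-1}\,(\id\otimes\Phi_b)(s_bs_b')~.
\]
Since $s_bs_b'$ is unitary and $\id\otimes\Phi_b$ is faithful, $s_bs_b'=\bar\theta_b$. Applying $\sigma$ gives the other identity.
\end{proof}

\subsection{Self-braiding}
\begin{lem}\label{lem:nu}
There is an isometry $\nu\in\Hom(\id,\rho^2)\subseteq\MM(K)$ with $\nu^*\rho(\nu)=d(\rho)^{-1}$.
\end{lem}
\begin{proof}
We have $J_2\rho(y)J_2=\JJ y\JJ$, so $\Gamma=J_2\JJ$ satisfies $\Gamma y\Gamma^*=\rho(y)$ for $y\in\MM$. Put $V=V_\rho$ and $\nu=\Gamma V$. This isometry commutes with $\JJ\MM\JJ$ and intertwines $\id$ with $\rho^2$, and it lies in $\MM(K)$ by relative duality. The scalar $c=\nu^*\rho(\nu)$ is determined by $V^*\Gamma V=c\,\Gamma$. Since $J_2^2=1$, we have $\JJ\nu\JJ=\Gamma^*V$. Lemma \ref{lem:V} gives
\[
d(\rho)^{-1}=(\nu\JJ\nu\JJ)^*V^2=V^*\Gamma\,(V^*\Gamma^*V)\,V=\bar c~.\qedhere
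\]
\end{proof}

Let $\rho'=\Ad(w)\rho$ be a model localized in an arc $K'$ after $K$, with $\sigma(w)=w$. Then $\rho\rho'=\rho'\rho$, as one sees piece by piece. As for ordinary sectors, cf.\ \cite{BCNS}, this gives a self-braiding, and we define
\[
\eps_\rho=w^*\rho(w)\in\End(\rho^2)\subseteq\MM(K)~,\qquad\zeta_N=d(\rho)\,\Phi_\rho(\eps_\rho)\in\mathbb C~.
\]
Changing $\rho'$ multiplies $w$ by a $\sigma$-invariant element of $\MM(N_+)$, which $\rho$ fixes, so $\eps_\rho$ is unchanged. Replacing $\rho$ by another model $\Ad(y)\rho$ conjugates $\eps_\rho$ by $y\rho(y)$. Hence $\zeta_N$ depends only on $N\subset\wh N$.

Choose $b'$ between $K$ and $K'$. The unitary $h=(u\otimes1)w$ transports $(b\otimes\id)\rho$ to $(b'\otimes\id)\rho'$, which is trivial on $\MM(N_-\cup K)$. Since $s_b$ commutes with $\rho(w)$, we have
\begin{equation}\label{eqn:h}
\sigma(h)^*\rho(h)\,=\,\eps_\rho\,s_b~.
\end{equation}
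Moreover $s_b'\rho(s_b)=(u^*\otimes1)\rho^2(u\otimes1)$, and $u\otimes1$ commutes with $\nu$, so
\begin{equation}\label{eqn:slide}
s_b'\,\rho(s_b)\,\nu\,=\,\nu~.
\end{equation}

\begin{propo}\label{prop:zeta}
One has $\rho^2\cong\bigoplus_{b\in\Delta}b\otimes\bar b$, $d(\rho)=D$, $\eps_\rho\nu=\bar\zeta_N\nu$ and $\zeta_N^2=\eta_1$.
\end{propo}
\begin{proof}
As $\Hom(\id,\rho^2)=\mathbb C\nu$, there is a phase $\lambda$ with $\eps_\rho\nu=\lambda\nu$, that is $\rho(w)\nu=\lambda w\nu$. From $\rho'(\nu)=\nu$ we get $w^*\nu w=\rho(\nu)$. Therefore
\[
\Phi_\rho(\eps_\rho)=\nu^*\rho(w^*)\nu\,w=\bar\lambda\,\nu^*w^*\nu w=\bar\lambda\,d(\rho)^{-1}~,
\]
so $\zeta_N=\bar\lambda$.

The element $\sigma(h)s_bh^*$ intertwines two endomorphisms which are trivial on $\MM(N_-\cup K)$. So it lies in $\MM(N_+)$, where $\rho=\sigma$. By \eqref{eqn:h} and its image under $\sigma$, this says that $\eps_\rho s_b'\rho(s_b)=s_b'\eps_\rho s_b$. Applying both sides to $\nu$, and using \eqref{eqn:slide} and Proposition \ref{prop:holonomy}, gives
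\[
\eps_\rho\,s_b\nu\,=\,\lambda\,s_b'^*\nu\,=\,\lambda\theta_b\,s_b\nu~.
\]
The isometry $s_b\nu$ lies in $\Hom(b\otimes\id,(\id\otimes b)\rho^2)$. By Frobenius reciprocity, $\rho^2$ contains a copy of $b\otimes\bar b$ on which $\eps_\rho$ acts as $\lambda\theta_b$. Hence $d(\rho)\geq D$. The same holds for $S$, so Proposition \ref{prop:model} gives $d(\rho)=D$, and there are no further summands. The normalized trace of $\eps_\rho$ is then $\zeta_N/D=D^{-2}\sum_bd_b^2\lambda\theta_b$. Thus $\zeta_N=\bar\zeta_N\eta_1$.
\end{proof}

\begin{lem}\label{lem:product}
For $N$ and $S$ as in Subsection \ref{subsec:cut} one has $\zeta_N\zeta_S=1$.
\end{lem}
\begin{proof}
Let $\rho$ and $\rho'=\Ad(w)\rho$ now be tensor products of models for $N$ and $S$, localized one after the other inside $N_1$ and $S_1$. Identify $X_N\otimes X_S$ with $L^2(P\otimes P)$ by means of $\rho'$. By (F3) the isometry of Lemma \ref{lem:t} is multiplication by some $f\in P\otimes P$, with $\sigma(f)=f$ and $\rho'(y)f=f\sigma_+(y)$ for $y\in P_\circ\otimes P_\circ$.

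On $P_+\otimes P_+$ both $\rho'$ and $\sigma_+$ equal $\sigma$. So $f$ lies in $P_-\otimes P_-$ by Corollary \ref{cor:cut} (a), and it is an isometry. It commutes with everything before the localization of $\rho'$, so $\rho(f)=\sigma(f)=f$. The isometry $g=w^*f\in P_-\otimes P_-$ therefore satisfies $\eps_\rho\rho(g)=g$ and $\rho(g^*)g=gg^*$. Hence
\[
\zeta_N\zeta_S\,D^{-2}=g^*\Phi_\rho(\eps_\rho)g=g^*\Phi_\rho(g)=\Phi_\rho(gg^*)\geq0~.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:eta1}
Suppose that $\omega$ has a time reversal or a reflection, and that the closure of $\wh N$ lies in the open upper half circle. Then $\zeta_N^2=\eta_1=1$.
\end{cor}
\begin{proof}
A time reversal preserves all cone algebras. By (F1) it induces an antiunitary on $X_N$ which commutes with $J_1$ and $J_2$ and implements $\tau$ in each $\pi_i$. So conjugation by $\tau\otimes\tau$ sends models to models, and $\zeta_N=\bar\zeta_N$. For a reflection let $\wh S$ be the mirror image of $\wh N$. Then $\zeta_S=\zeta_N$ by symmetry, and Lemma \ref{lem:product} applies.
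\end{proof}

\section{\label{sec:crosscap}Crosscap sectors}
\subsection{Folds}
Let $\tau$ be a time reversal or a reflection of $\omega$. Take $\wh N$ as in Corollary \ref{cor:eta1}, directed clockwise. We define a linear involution $r$ and an $r$-invariant algebra $B_E$, the \emph{crease}.
\begin{itemize}
\item For a reflection, put $r=\tau$. Let $E$ be the arc around the direction $0$ between $N$ and its mirror image, and put $B_E=\R(E)$.
\item For a time reversal, let $E$ be a short arc following $N$. We work on $L^2(\R(\wh N\cup E))$, where $\tau$ has an antiunitary implementation $T$ commuting with $J$. Put $r=\Ad(JT)$ and $B_E=\R(E)^J$.
\end{itemize}
In both cases $M$, $r(M)$ and $B_E$ commute with each other. By the split property $y\otimes z\mapsto y\,r(z)$ is a normal embedding of $\MM$. We suppress this embedding from the notation, so that $r$ extends $\sigma$.

Fix a proper final subarc $I$ of $N$ and put $B=\MM(I)\vee B_E$. This is an infinite factor: it is a cone algebra in the first case and equals $\R(I\cup E)^J$ in the second. It commutes with $\MM(N\setminus I)$.

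A sector $b$ localized in $I$ agrees on $\R(I)$ with $\Ad(u_0)$, where $u_0\in M$ transports it from $N\setminus I$. So it extends to an endomorphism of $B$, again denoted by $b$, which is trivial on $r(\R(I))$ and on $B_E$. If $b$ is localized in an initial subarc $I_-$ of $I$, we may take $u_0\in\R((N\setminus I)\cup I_-)$. Hence
\begin{equation}\label{eqn:local}
b(z)=z\qquad\text{for all $z\in B$ commuting with $\R(I_-)$.}
\end{equation}
We write $b^r=rbr$. The extension creates no new intertwiners. For a time reversal this follows as in \eqref{eqn:relA}, and for a reflection it is clear. Let $\B$ be the category of those endomorphisms of $B$ which are unitarily equivalent to such extensions. It is equivalent to $\C$, from which it inherits its braiding.

\begin{lem}\label{lem:pair}
For each $b\in\Delta$ there are $c\in\Delta$ and an isometry $v_b\in\Hom(\id,b\,c^r)\subseteq B$. One has $c\cong b$ if and only if $\chi_b\neq0$. In that case, taking $c=b$, we have $r(v_b)=\chi_bv_b$.
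\end{lem}
\begin{proof}
For a reflection, take $c^r\cong\bar b$; the rest is the definition of $\chi_b$. For a time reversal, the standard implementation $V_b$ on $L^2(\R(\wh N\cup E))$ lies in $B$ by Corollary \ref{cor:cut} (c). It intertwines $\id$ with $b\,c^r$ for $c=\tau b\tau$. If $\tau b\tau=\Ad(y)b$, then $v_b=JyJV_b$ lies in $\Hom(\id,b\,b^r)$, and
\[
r(v_b)=\tau(y)\,V_{\tau b\tau}=\tau(y)\,y\,JyJ\,V_b=\chi_b\,v_b~.\qedhere
\]
\end{proof}

In particular $c^r$ is conjugate to $b$, so $\B$ is invariant under conjugation by $r$. The next result says that the fold carries no sectors besides those of $\C$.

\begin{propo}\label{prop:complete}
Let $\kappa$ be an endomorphism of $B$ of finite index which is trivial on $\MM(I_-)$, for a proper initial subarc $I_-$ of $I$. Then $\kappa\in\B$.
\end{propo}
\begin{proof}
The algebra $\End(\kappa)$ is finite-dimensional. It therefore suffices to find, for each non-zero projection $e\in\End(\kappa)$, a non-zero intertwiner from an object of $\B$ to $\kappa$ with range in $e$.

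\emph{Reflection.} Apply Lemma \ref{lem:cut} to the arc $(N\setminus I)\cup I_-$, with zeroth piece $N\setminus I$, and to its mirror image. Then $P=\MM(I_-)$ and $Q\subseteq B=Q_-\otimes\NN'$. As $\kappa$ fixes $\gamma(Q)$, the isometry $\kappa(v)$ intertwines $\kappa|_Q$ with $\gamma$. By Lemma \ref{lem:cut} (c) there are $b\in\Delta$ and $0\neq z=ez\in B$ with $\kappa(q)z=z\,b(q)$ for $q\in Q_-$. Let $f_{ij}$ be matrix units of $\NN'$, and choose $k,l$ with $z_0=\kappa(f_{1k})zf_{l1}\neq0$. Then $\sum_i\kappa(f_{i1})z_0f_{1i}$ is the required element of $\Hom(b,\kappa)$.

\emph{Time reversal.} Apply Subsection \ref{subsec:cut} to the arc $\wh N\cup E$ and any separated arc $\wh S$. As pieces take $\wh N\setminus I$, two arcs making up $I_-$, and the rest. Then $P^J=B\otimes\R(S)^J$, and $\tilde\kappa=\kappa\otimes\id$ fixes $P_-^J$ pointwise. Both $\tilde\kappa(P_+^J)$ and $e\otimes1$ commute with $P_-^J\vee P_{00}^J=\wh P_-^J$. By Corollary \ref{cor:cut} (b) they lie in $P_+^J=\bigoplus_bB(L^2(P_+)_{\bar b})$.

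Let $f_{ij}$ be matrix units of the block of the trivial sector. Since $P^J$ is a factor, $(e\otimes1)\tilde\kappa(f_{11})$ is non-zero, so it is non-zero in some block. Twisting this block by a suitable $a_+$ produces a bimodule which contains $L^2(P_+)$. So there is a sector $a$, localized in $I\setminus I_-$, such that $\alpha=a\otimes\id$ maps $f_{11}$ to a projection which is non-zero in the same block. Choose $0\neq z_0\in P_+^J$ with $z_0=(e\otimes1)\tilde\kappa(f_{11})z_0\alpha(f_{11})$, and put
\[
z=\sum_i\tilde\kappa(f_{i1})\,z_0\,\alpha(f_{1i})~,\qquad z_1=\tilde\kappa(m^*Jm^*J)\,z~.
\]
The element $z$ intertwines $\alpha$ with $\tilde\kappa$ on $P_+^J$. It also does so on $P_-^J$, where both are trivial. By Lemma \ref{lem:cut} (a) it follows that, for $p\in P$,
\[
\tilde\kappa(p)\,z_1=z_1\,\alpha(\delta(p))~,\qquad\tilde\kappa(JpJ)\,z_1=z_1\,J\delta(p)J~,\qquad z_1\,\alpha\big(\gamma(v)J\gamma(v)J\big)=D^{-2}z\neq0~.
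\]
Decompose both copies of $\delta$ into their summands $b\otimes\bar b$, and apply a suitable normal functional to the tensor factor $\R(S)^J$. This gives a non-zero element of $\Hom(a\,b\,c^r,\kappa)$ with range in $e$, for some $b,c\in\Delta$. By Lemma \ref{lem:pair}, $a\,b\,c^r\in\B$.
\end{proof}

\subsection{The crosscap}
Let $\rho$ be a model localized in $K\Subset I$, and let $I_-$ be the part of $I$ before $K$. We want to glue $\rho$ on $\MM(I)$ to $r$ on the crease. Local constancy shows that the result is normal. Indeed, write $\rho=\Ad(w_0)\rho_0$, with $\rho_0$ a model localized in $N\setminus I$ and $w_0=\sigma(w_0)\in\MM(N_-\cup K)$.

\begin{defi}
The \emph{crosscap} is the endomorphism $\kappa=\Ad(w_0)\circ r$ of $B$.
\end{defi}
It equals $\rho$ on $\MM(I)$ and $r$ on $B_E$, and it commutes with $r$. Moreover
\begin{equation}\label{eqn:natural}
\kappa(z)=r(z)\qquad\text{for all $z\in B$ commuting with $\MM(I_-\cup K)$.}
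\end{equation}
From now on $b$ and $c$ are localized in arcs $\Subset I_-$. The elements $s_b$, $\nu$ and $\eps_\rho$ commute with $B_E$, so they remain intertwiners when $\rho$ is replaced by $\kappa$. In particular $\kappa$ is self-conjugate and $\kappa^2\cong\bigoplus_bb\,\bar b^r$. Hence $d(\kappa)=D$, and $\nu$ defines a standard solution of the conjugate equations for $\kappa$. By Proposition \ref{prop:complete},
\[
\kappa\,\cong\,\bigoplus_{a\in\Delta}n_a\,a~,\qquad n_a\in\mathbb Z_{\geq0}~,\qquad\sum_an_ad_a=D~.
\]

\begin{propo}\label{prop:signs}
For every $b\in\Delta$ one has $\chi_b=\sum_an_aS_{ab}$.
\end{propo}
\begin{proof}
Let $c$ and $v_b$ be as in Lemma \ref{lem:pair}. Since $\kappa$ commutes with $b\,c^r$, the holonomy $W=v_b^*\kappa(v_b)$ lies in $\End(\kappa)$. We compute its normalized trace $\nu^*W\nu$ in two ways.

First, let $t\in\Hom(a,\kappa)$ with $a\in\Delta$ localized in $K$. Then $t$ commutes with $\MM(I_-)$. By \eqref{eqn:local} it is fixed by $b$ and $c^r$, so it commutes with $v_b$. Hence $Wt=t\,v_b^*a(v_b)$. Let $u_b$ transport $b$ to an arc after $K$. By \eqref{eqn:local}, $a$ fixes $u_bv_b$, so $a(v_b)=\eps(a,b)^*v_b$. Now $\eps(b,a)=1$, and $v_b^*c^r(\,\cdot\,)v_b$ is the standard left inverse of $b$. Therefore $v_b^*a(v_b)=D\,\bar S_{ab}/(d_ad_b)$, and
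\begin{equation}\label{eqn:W1}
\nu^*W\nu\,=\,d_b^{-1}\sum_an_a\bar S_{ab}~.
\end{equation}

Second, let $u_c$ transport $c$ to an arc after $K$, and put $k=u_b\otimes u_c$. Then $kv_b$ commutes with $\MM(I_-\cup K)$, so \eqref{eqn:natural} gives $\kappa(v_b)=(\sigma(k)^*\rho(k))^*\,r(v_b)$. By the intertwining property of $s_b$,
\[
\sigma(k)^*\rho(k)\,=\,(u_c^*\otimes1)\,s_b\,\rho(1\otimes u_c)\,=\,(\id\otimes b)(s_c')\,s_b~.
\]
Proposition \ref{prop:holonomy} gives $s_c'^*=\theta_cs_c$, and $\nu$ commutes with $v_b$ and $r(v_b)$. Hence
\[
\nu^*W\nu=\theta_c\,v_b^*\,Z\,r(v_b)~,\qquad Z=\nu^*s_b^*\,(\id\otimes b)(s_c)\,\nu\in\Hom(c\otimes b,b\otimes c)\subseteq\MM~.
\]
If $c\not\cong b$, then $Z=0$ and $\chi_b=0$. If $c=b$, then $Z$ is a scalar. Applying $\id\otimes\Phi_b$ and using \eqref{eqn:kinks} gives $Z=\bar\theta_b/d_b$. In both cases $\nu^*W\nu=\chi_b/d_b$. Since $\chi_b$ is real, the claim follows from \eqref{eqn:W1}.
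\end{proof}

\begin{propo}\label{prop:boson}
If $n_a\neq0$, then $\theta_a=\zeta_N^{-2}$.
\end{propo}
\begin{proof}
Put $b=\bar a$, so that $\theta_b=\theta_a$ and $\Hom(\id,b\kappa)\neq0$. We first claim that
\begin{equation}\label{eqn:mate}
\nu^*\kappa(y)\,=\,\bar\theta_b\,\nu^*y\qquad\text{for all }y\in\Hom(\id,b\kappa)~.
\end{equation}
A unitary transporting $\kappa$ to a sector localized in $K$ commutes with $\MM(I_-)$. By \eqref{eqn:local} this gives $\eps(b,\kappa)=1$, and likewise $b$ fixes $\End(\kappa^2)$. Naturality of the braiding of $\B$ then yields $\kappa(y)=\eps(b\kappa,\kappa)y=\eps(\kappa,\kappa)y$. For the standard solution $\nu$ one has $\nu^*\eps(\kappa,\kappa)=\nu^*\theta_\kappa^*$, where $\theta_\kappa\in\End(\kappa)$ is the twist. Since $\theta_\kappa y=\theta_by$, this proves \eqref{eqn:mate}.

Let $0\neq t\in\Hom(\id,b\kappa)$ and let $h$ be as in \eqref{eqn:h}. Then $ht$ commutes with $\MM(I_-\cup K)$, so \eqref{eqn:natural} gives $\eps_\rho s_b\kappa(t)=r(t)$. Applying $r$ we obtain $s_b'\kappa(r(t))=\eps_\rho^*t$. Now multiply by $\nu^*$. We have $\nu^*s_b'=\nu^*\kappa(s_b^*)$ by \eqref{eqn:slide}, and $\nu^*\eps_\rho^*=\zeta_N\nu^*$ by Proposition \ref{prop:zeta}. Thus
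\[
\nu^*\kappa\big(s_b^*\,r(t)\big)\,=\,\zeta_N\,\nu^*t~.
\]
By \eqref{eqn:mate} and $\bar\theta_bs_b^*=s_b'$, the left-hand side equals $\nu^*s_b'r(t)$. The map $y\mapsto\nu^*y$ is injective on $\Hom(\id,b\kappa)$, because $\nu^*y\nu=y/D$. Hence $s_b'r(t)=\zeta_Nt$, and applying $r$ gives $s_bt=\zeta_Nr(t)$. Consequently $\bar\theta_bt=s_b's_bt=\zeta_N^2t$.
\end{proof}

\subsection{Triviality of the anomaly indicators}
We can now assemble the main result.

\begin{theo}\label{theo:main}
Let $\omega$ be a pure state which satisfies Assumption \ref{assu} and has a time reversal or a reflection in the sense of Definition \ref{def:symm}. Then there are integers $n_a\geq0$, vanishing unless $\theta_a=1$, such that $\chi_b=\sum_an_aS_{ab}$ for all $b\in\Delta$. The indicators \eqref{eqn:eta} satisfy
\[
\eta_1\,=\,\eta_2\,=\,1~.
\]
\end{theo}
\begin{proof}
Corollary \ref{cor:eta1} gives $\zeta_N^2=\eta_1=1$. The first claim then follows from Propositions \ref{prop:signs} and \ref{prop:boson}. By \eqref{eqn:gauss},
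\[
\eta_2=\frac1D\sum_an_a\sum_bd_b\theta_bS_{ab}=\frac{\eta_1}{D}\sum_an_ad_a\bar\theta_a=\frac1D\sum_an_ad_a=1~.\qedhere
\]
\end{proof}

It remains to show that the theorem applies to entire phases. Write $I^\epsilon$ for the arc $I$ widened by $\epsilon$ at both ends. Call an automorphism $\alpha$ of $\A$ \emph{conical} if, for every $\epsilon>0$, there is a unitary $u\in\A$ such that $\Ad(u)\circ\alpha$ and its inverse map $\A(I)$ into $\A(I^\epsilon)$ for all arcs $I$. Finite depth circuits are conical. So are the quasi-local automorphisms which define gapped phases, by their factorization property \cite{NO}, see also \cite[Example 2.1]{Sop2}.

\begin{propo}\label{prop:stable}
If $\omega$ satisfies Assumption \ref{assu} and $\alpha$ is conical, then $\omega\circ\alpha$ satisfies Assumption \ref{assu}.
\end{propo}
\begin{proof}
For any given $\epsilon$ we may realize $\omega\circ\alpha$ in the representation $\pi_0\circ\beta$, with $\beta=\Ad(u)\circ\alpha$. Its cone algebras satisfy $\tilde\R(I)\subseteq\R(I^\epsilon)$ and $\R(I)\subseteq\tilde\R(I^\epsilon)$ for all arcs. Items (1) and (2) follow at once. The representations $b\circ\beta$, for $b\in\Delta$, are inequivalent irreducible sectors. They are described by the same endomorphisms of the interlaced cone algebras as the $b$, so they have the same conjugates and dimensions. Hence the new index is at least $D^2$.

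Let $N$ and $S$ be separated arcs which are dual for $\tilde\R$, with two-cone inclusion $\tilde P\subseteq\tilde Q$. For small $\epsilon$ choose arcs $N^\epsilon\subseteq N_1\subseteq N_1^{2\epsilon}\subseteq N_2$ with endpoints in $\mathbb D$, and likewise for $S$, such that $N_2$ and $S_2$ are separated. Let $\E$ be the expectation of the two-cone inclusion of $N_2$ and $S_2$ for $\R$. It fixes $\tilde P$. By relative duality it maps $\tilde Q$ into $\R(N_1)\otimes\R(S_1)\subseteq\tilde\R(N_1^\epsilon)\otimes\tilde\R(S_1^\epsilon)$. By bimodularity $\E(\tilde Q)$ commutes with $\tilde\R(N_1^\epsilon\setminus N)$ and $\tilde\R(S_1^\epsilon\setminus S)$. Duality of $N$ and $S$ gives $\E(\tilde Q)=\tilde P$, so the new index is at most $D^2$ by (F2).
\end{proof}

\begin{ex}
For the toric code, Haag duality and the split property are proven in \cite{Naa12}, and the two-cone index is shown to equal $4$ in \cite{Naa13}. These works discretize the boundaries of cones differently, which is immaterial by the comparison argument just given. So Assumption \ref{assu} holds throughout the phase of the toric code. The twists are $\theta_e=\theta_m=1$ and $\theta_f=-1$, and $\eta_2=\frac12(1+\chi_e+\chi_m-\chi_f)$. If $\chi_e=\chi_m=-1$, then $\eta_2\leq0$, contradicting Theorem \ref{theo:main}. Hence no state in this phase realizes $eTmT$ with an on-site time reversal, nor its mirror analog $eMmM$ with a reflection.
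\end{ex}

\begin{ex}
The three-fermion theory has $\eta_1=\frac12(1-1-1-1)=-1$. A state satisfying Assumption \ref{assu} with these anyons therefore has neither a time reversal nor a reflection, whatever the signs $\chi_b$ might be.
\end{ex}

\begin{rem}
The proof uses that the symmetry maps cone algebras exactly onto cone algebras and squares to the identity. This is what makes $r$ an involution of the fold which extends the exchange of the layers. A symmetry realized by a finite depth circuit need not have this property, so Theorem \ref{theo:main} does not conflict with the realization of anomalous theories on the surface of three-dimensional systems.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{BBCJW} M.~Barkeshli, P.~Bonderson, M.~Cheng, C.-M.~Jian and K.~Walker, Reflection and time reversal symmetry enriched topological phases of matter: path integrals, non-orientable manifolds, and anomalies, Commun. Math. Phys. 374 (2020).
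\bibitem{BDH} A.~Bartels, C.~L.~Douglas and A.~Henriques, Conformal nets I: coordinate-free nets, Int. Math. Res. Not. (2015).
\bibitem{BCNS} M.~Benini, V.~Carmona, P.~Naaijkens and A.~Schenkel, $C^*$-categorical prefactorization algebras for superselection sectors and topological order, arXiv preprint (2025).
\bibitem{BBC} A.~Bhardwaj, T.~Brisky, C.~Y.~Chuah, K.~Kawagoe, J.~Keslin, D.~Penneys and D.~Wallick, Superselection sectors for posets of von Neumann algebras, arXiv:2410.21454.
\bibitem{BCFV} F.~J.~Burnell, X.~Chen, L.~Fidkowski and A.~Vishwanath, Exactly soluble model of a three-dimensional symmetry-protected topological phase of bosons with surface topological order, Phys. Rev. B 90 (2014).
\bibitem{Haagerup} U.~Haagerup, The standard form of von Neumann algebras, Math. Scand. 37 (1975).
\bibitem{KVW} K.~Kawagoe, S.~Vadnerkar and D.~Wallick, An operator algebraic approach to symmetry defects and fractionalization, arXiv preprint (2024).
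\bibitem{KLM} Y.~Kawahigashi, R.~Longo and M.~M\"uger, Multi-interval subfactors and modularity of representations in conformal field theory, Commun. Math. Phys. 219 (2001).
\bibitem{Kosaki} H.~Kosaki, Extension of Jones' theory on index to arbitrary factors, J. Funct. Anal. 66 (1986).
\bibitem{Liu} R.~Liu, L.~van Luijk, P.~Naaijkens, Y.~Ogata, A.~Stottmeister, D.~Wallick and H.~Wilming, Approximate Haag duality is almost exact, arXiv:2612.03617.
\bibitem{Longo} R.~Longo, Index of subfactors and statistics of quantum fields I, II, Commun. Math. Phys. 126 (1989) and 130 (1990).
\bibitem{Longo97} R.~Longo, An analogue of the Kac--Wakimoto formula and black hole conditional entropy, Commun. Math. Phys. 186 (1997).
\bibitem{LR} R.~Longo and J.~E.~Roberts, A theory of dimension, $K$-Theory 11 (1997).
\bibitem{LX} R.~Longo and F.~Xu, Topological sectors and a dichotomy in conformal field theory, Commun. Math. Phys. 251 (2004).
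\bibitem{Mueger} M.~M\"uger, Conformal orbifold theories and braided crossed $G$-categories, Commun. Math. Phys. 260 (2005).
\bibitem{Naa12} P.~Naaijkens, Haag duality and the distal split property for cones in the toric code, Lett. Math. Phys. 101 (2012).
\bibitem{Naa13} P.~Naaijkens, Kosaki--Longo index and classification of charges in 2D quantum spin models, arXiv:1303.4420.
\bibitem{NO} P.~Naaijkens and Y.~Ogata, The split and approximate split property in 2D systems: stability and absence of superselection sectors, arXiv:2102.07707.
\bibitem{Ogata} Y.~Ogata, A derivation of braided $C^*$-tensor categories from gapped ground states satisfying the approximate Haag duality, arXiv:2106.15741.
\bibitem{QJW} Y.~Qi, C.-M.~Jian and C.~Wang, Folding approach to topological order enriched by mirror symmetry, Phys. Rev. B 99 (2019).
\bibitem{Sop1} N.~Sopenko, An index for invertible phases of two-dimensional quantum spin systems, arXiv:2410.02059.
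\bibitem{Sop2} N.~Sopenko, Reflection positivity and a refined index for 2d invertible phases, arXiv:2509.01711.
\bibitem{TY} Y.~Tachikawa and K.~Yonekura, On time-reversal anomaly of 2+1d topological phases, Prog. Theor. Exp. Phys. (2017).
\bibitem{VS} A.~Vishwanath and T.~Senthil, Physics of three-dimensional bosonic topological insulators: surface-deconfined criticality and quantized magnetoelectric effect, Phys. Rev. X 3 (2013).
\bibitem{WL} C.~Wang and M.~Levin, Anomaly indicators for time-reversal symmetric topological orders, Phys. Rev. Lett. 119 (2017).
\bibitem{WS} C.~Wang and T.~Senthil, Boson topological insulators: a window into highly entangled quantum phases, Phys. Rev. B 87 (2013).
\end{thebibliography}
\end{document}
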